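\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{na}[theorem]{}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\DCoh}{DCoh}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SSupp}{SS}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\cone}{cone}
\newcommand{\DCohp}{\widehat{\DCoh}_+}
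\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\pr}{\mathit{prop}}
\newcommand{\isoto}{\stackrel{\sim}{\longrightarrow}}

\title{Kernel theorems for coherent sheaves on singular stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Zvi, Nadler and Preygel proved that linear functors between bounded derived categories of coherent sheaves are integral transforms with relatively coherent kernels. They require the base to be smooth over a field, the source to be a relative algebraic space, and the target to be of finite presentation. We prove their theorem over any Noetherian perfect base, for a separated tame source and any locally Noetherian target. For Artin stacks with separated good moduli spaces in characteristic zero, we determine exactly when all functors have quasi-coherent kernels: the connected stabilizers must act trivially on the higher homology of the cotangent complex. For quasi-smooth spaces we prove a kernel theorem with arbitrary conditions on singular support in source and target. The proofs rest on an automatic continuity property of functors on coherent sheaves, and use neither strong generation nor alterations.
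\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kernel theorems over a singular base}

A kernel theorem represents the functors between two categories of sheaves by sheaves on a product. For perfect and quasi-coherent complexes such theorems are available in great generality \cite{Or,To,BFN}. This paper is about the kernel theorem for coherent complexes of Ben-Zvi, Nadler and Preygel \cite{BNP}, and about the range in which it is true.

\begin{remark}[Standing conventions]
Categories are stable $\infty$-categories, functors between them are exact, and gradings are homological. Stacks are derived algebraic stacks, with no ground field unless one is mentioned. A stack is \emph{perfect} if it has affine diagonal and $\QC=\Ind\Perf$. On a locally Noetherian stack, $\DCoh\subset\DCohp$ denote the complexes with coherent homology that are locally bounded, respectively locally bounded below. For $S$-stacks $X$ and $Y$ we put $Z=X\times_SY$, with projections $p\colon Z\to X$ and $q\colon Z\to Y$. The integral transform with kernel $K\in\QC(Z)$ is $\Phi_K(E)=q_*(p^*E\otimes K)$.
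\end{remark}

Let $X\to S$ be a proper relative algebraic space. The two main results of \cite{BNP} are equivalences
\begin{align}
\Phi\colon \DCoh(Z)&\isoto\Fun^{ex}_{\Perf S}(\Perf X,\DCoh Y),\label{eq:bnp1}\\
\Phi\colon \DCoh(Z/X)&\isoto\Fun^{ex}_{\Perf S}(\DCoh X,\DCoh Y),\label{eq:bnp2}
\end{align}
where $\DCoh(Z/X)\subset\DCohp(Z)$ consists of the complexes of finite Tor-dimension over $X$. The first holds for perfect $S$ and locally Noetherian $Y$. The second \cite[Theorems 1.2.4 and 5.0.2]{BNP} requires $S$ to be smooth over a perfect field and $Y$ to be locally of finite presentation. In both, stacky $X$ is left open \cite[Remark 3.0.4]{BNP}. We ask:
\begin{center}
\emph{For which $X\to S\leftarrow Y$ is every linear functor $\DCoh X\to\DCoh Y$ an integral transform?}
\end{center}

Call $X\to S$ \emph{tame} if it is separated and almost of finite presentation, with finite linearly reductive stabilizers.

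\begin{defn}\label{def:rel}
Let $\DCoh_{\pr/Y}(Z/X)\subset\DCohp(Z)$ consist of those $K$ such that each $H_i(K)$ has support proper over $Y$, and $p^*E\otimes K$ is locally bounded for all $E\in\DCoh X$.
\end{defn}

If $Y\to S$ is locally almost of finite presentation, the last condition says that $K$ locally has finite Tor-dimension over $X$ (Lemma \ref{lem:tor}). So the following theorem, proved in Section \ref{sec:tame}, contains \eqref{eq:bnp2}.

\begin{theorem}\label{thm:A}
Let $S$ be a Noetherian perfect stack, $X\to S$ a tame morphism, and $Y$ any locally Noetherian $S$-stack. Then there is an equivalence
\[ \Phi\colon\DCoh_{\pr/Y}(X\times_SY/X)\isoto\Fun^{ex}_{\Perf S}(\DCoh X,\DCoh Y). \]
\end{theorem}

\begin{remark}
The base may be singular, of mixed characteristic, non-excellent, or of infinite dimension. Linear reductivity cannot be dropped: for $X=B(\mathbb Z/\ell)$ over a field of characteristic $\ell$, the kernel $\OO_X$ sends $\OO_X$ to the unbounded complex of group cochains.
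\end{remark}

\begin{remark}[Earlier work]
Most attention has gone to the case $Y=S$, where \eqref{eq:bnp1} and \eqref{eq:bnp2} express a duality between $\Perf X$ and $\DCoh X$, axiomatized in \cite{KS}. Following \cite{Rou,Ba}, Neeman \cite{Ne2} represents finite homological functors on $\DCoh X$ for a proper scheme over a Noetherian ring whose closed subvarieties have regular alterations. Rossanigo \cite{Ros} proves \eqref{eq:bnp2} for proper maps of Noetherian schemes and $Y=S$, also assuming a regular alteration. Finiteness properties of a \emph{given} kernel on an algebraic space or stack are studied in \cite{HP,HL,GL}. The main issue below is the existence of the kernel.
\end{remark}

\subsection{Functors out of $\DCoh$ of an Artin stack}

Stabilizers of positive dimension cause two difficulties. The first is noted in \cite[Remark 3.0.4]{BNP}: on $B\Gm$ a kernel need only be finite in each weight. If $X$ has a good moduli space $\pi\colon X\to M$, this is resolved by measuring coherence on $M$.

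\begin{defn}
A kernel $K\in\QC(Z)$ is \emph{admissible} if $(\pi\times\mathrm{id})_*(p^*E\otimes K)$ lies in $\DCoh(M\times_SY)$ and has support proper over $Y$, for all $E\in\DCoh X$. Write $\Adm(Z/X)$ for the category of admissible kernels.
\end{defn}

For tame $X$ this recovers Definition \ref{def:rel}. The second difficulty is that a functor on $\DCoh X$ may have no quasi-coherent kernel at all. Our next theorem, proved in Section \ref{sec:artin}, identifies the obstruction.

\begin{theorem}\label{thm:B}
Let $k$ be algebraically closed of characteristic zero, and let $X\to S$ be a map of stacks almost of finite presentation over $k$, with $S$ affine. Suppose that $X$ has affine diagonal, bounded structure sheaf, and a separated good moduli space. The following are equivalent:
\begin{enumerate}
\item At every closed point $x\in X$, the identity component of the stabilizer acts trivially on $H_i(\LL_{X/k}|_x)$ for all $i\geq1$.
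\item For every locally Noetherian $S$-stack $Y$ there is an equivalence
\[ \Phi\colon\Adm(X\times_SY/X)\isoto\Fun^{ex}_{\Perf S}(\DCoh X,\DCoh Y). \]
\item Every $\Perf S$-linear functor $\DCoh X\to\DCoh S$ has the form $\Phi_K$ for some $K\in\QC(X)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (i) says that the minimal equations of $X$, and all their higher relations, are invariant under the connected stabilizer. Here are some special cases, with $S=\Spec k$ and $G$ connected reductive.
\begin{enumerate}
\item If $\Gm$ acts on the node $\{uv=0\}$ with weights $a$ and $b$, the kernel theorem holds for the quotient exactly when $a+b=0$.
\item It holds for the nilpotent cone modulo $G$, which is cut out by invariant polynomials.
\item It fails for the derived commuting stack of $\mathfrak g$ unless $G$ is a torus, since $H_1(\LL)=\mathfrak g^*$ at the origin.
\end{enumerate}
The case of a non-affine perfect base reduces to the affine case by \ref{na:reduce}. We have not settled the case of infinite stabilizers in positive characteristic, nor that of stacks without a good moduli space.
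\end{remark}

\subsection{Functors out of $\DCoh_\Lambda$}

Keep $k$ as above. If $W$ is quasi-smooth and $w$ is a $k$-point, set $\Sing_wW=H_1(\LL_W|_w)$. A complex $E\in\DCoh W$ has a singular support $\SSupp_w(E)\subset\Sing_wW$ \cite{AG}. By a \emph{cone} $\Lambda$ on $W$ we mean a family of scaling-invariant subsets $0\in\Lambda_w\subset\Sing_wW$, compatible with isomorphisms of points. We do not require it to be closed. It defines a category $\DCoh_\Lambda W$ between $\Perf W$ and $\DCoh W$. Let $\Lambda^\perp$ be the complement of $\Lambda$ together with the zero section.

A kernel theorem for these categories is anticipated in \cite[\S5.3]{BNP}, where subcategories generated by exterior products are treated. We prove the general statement in Section \ref{sec:ss}. Call a thick subcategory $\C\subset\DCoh X$ \emph{intermediate} if it contains $\Perf X$ and is stable under tensoring with $\Perf X$.

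\begin{theorem}\label{thm:C}
Let $S$ be a smooth perfect stack of finite type over $k$, and let $X$ and $Y$ be $S$-stacks that are quasi-smooth over $k$. Suppose that $X$ is perfect and that $X\to S$ is a separated relative algebraic space of finite type. Let $\C\subset\DCoh X$ be intermediate, let $\Lambda=\bigcup_{E\in\C}\SSupp(E)$, and let $\Lambda'$ be any cone on $Y$. Then there is an equivalence
\[ \Phi\colon\left\{K\in\DCoh_{\pr/Y}(Z): \SSupp(K)\cap(\Lambda\times\Lambda'^\perp)\subset 0\right\}\isoto\Fun^{ex}_{\Perf S}(\C,\DCoh_{\Lambda'}Y). \]
Here $\Sing_xX\times\Sing_yY$ is regarded as a subspace of $\Sing_zZ$, for $z$ lying over $(x,y)$.
\end{theorem}

In words: a nonzero covector $(\xi,\eta)\in\SSupp(K)$ with $\xi\in\Lambda$ must have $\eta\in\Lambda'\smallsetminus0$. In the analogy of \cite{BNP} between coherent complexes and distributions, this is H\"ormander's wave front condition on a Schwartz kernel \cite[Theorem 8.2.13]{Ho}. Here it is necessary as well as sufficient.

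\begin{corollary}\label{cor:dual}
For a proper quasi-smooth algebraic space $X$ over $k$ and any cone $\Lambda$ on $X$,
\[ \Fun^{ex}_{\Perf k}(\DCoh_\Lambda X,\Perf k)\simeq\DCoh_{\Lambda^\perp}X. \]
\end{corollary}

The two dualities between $\Perf X$ and $\DCoh X$ are the cases $\Lambda=0$ and $\Lambda^\perp=0$.

\subsection{Automatic continuity}

All three theorems come down to whether a functor on coherent complexes is determined by its values on perfect ones. In \cite{BNP} this follows from a global $t$-exactness bound, obtained by building the diagonal from exterior products. We use instead a notion of \emph{density} of $\Perf X$ (Section \ref{sec:dense}), which can be checked over one point of the moduli space at a time. For tame stacks it holds because only finitely many simple sheaves live over such a point. For Artin stacks, condition (i) of Theorem \ref{thm:B} reduces it to the tame case. For quasi-smooth spaces it follows from the cohomology operators.

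\section{Preliminaries}

\begin{na}\label{na:standing}
Throughout, $S$ is a Noetherian perfect stack, $U\to S$ is a smooth cover by an affine scheme, and $Y$ is locally Noetherian. The map $X\to S$ is almost of finite presentation with affine diagonal, and $X_U=X\times_SU$ has a separated good moduli space $\pi\colon X_U\to M$.

We recall what this entails \cite{Al,AHR1,AHPS}. A good moduli space exists as soon as one exists for the classical truncation. The space $M$ is Noetherian and of finite type over $U$. The functor $\pi_*$ is $t$-exact, preserves coherence, and commutes with base change. Hence $X\to S$ has finite cohomological dimension, so its pushforward preserves colimits and satisfies base change and the projection formula.

The stack $X_U$ is perfect. Indeed, \'etale locally on $M$ its classical truncation is affine over $BGL_n$ \cite[Theorem 6.1]{AHR2}, and so has enough vector bundles. These lift to the derived stack, since the obstructions lie in higher cohomology groups, which vanish. The lifts are compact generators, and compact generation is \'etale local on $M$ \cite[Theorem 10.3.2.1]{SAG}.

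Tame morphisms satisfy our assumptions. For them $\pi$ is proper, and \'etale locally on $M$ the classical truncation of $X_U$ has a finite flat cover by an affine scheme finite over $M$ \cite[Theorem 3.2]{AOV}.
\end{na}

\begin{na}\label{na:facts}
Write $\langle G\rangle$ for the smallest full subcategory containing an object $G$ and closed under colimits and extensions. We use the following results. In (b)--(d), $N$ is a Noetherian separated algebraic space and $K\in\QC(N)$.
\begin{itemize}
\item[(a)] If $S$ and $Y$ are affine, then $\Phi\colon\QC(Z)\to\Fun^L_{\QC S}(\QC X,\QC Y)$ is an equivalence \cite[Theorem 1.2]{BFN}.
\item[(b)] There is $G\in\Perf N$ with $\QC(N)_{\geq0}\subset\langle G\rangle$ \cite[Proposition 9.6.3.1]{SAG}.
\item[(c)] $K$ is bounded below (resp.\ above) if and only if $\RG(N,P\otimes K)$ is so for all $P\in\Perf N$ \cite[Proposition 7.0.2]{BNP}.
\item[(d)] Let $N$ be of finite type over an affine $Y$. Then $K$ lies in $\DCohp(N)$, with each homology sheaf properly supported over $Y$, if and only if $\RG(N,P\otimes K)\in\DCohp(Y)$ for all $P\in\Perf N$. This is \cite[Proposition 3.0.9]{BNP}, combined with (c) and the approximation by perfect complexes in the proof of \cite[Proposition 3.0.11]{BNP}.
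\item[(e)] For $E$ coherent on a Noetherian stack, $\RHom(E,-)$ commutes with filtered colimits that are uniformly bounded above.
\end{itemize}
We also use that pullbacks of perfect complexes along an affine map $W'\to W$, with $W$ perfect, generate $\Perf W'$ as a thick subcategory.
\end{na}

The next lemma is a variant of the base change results of \cite{Ga}.

\begin{lemma}\label{lem:bc}
Let $X\to N$ be a map to a Noetherian perfect stack. Let $g\colon N'\to N$ be a smooth map from an affine scheme, or the localization of one at a prime, and let $f\colon X'\to X$ be its base change. For a thick $\Perf N$-submodule $\C\subset\DCoh X$, let $\C'\subset\DCoh X'$ be the thick subcategory generated by $f^*\C$.
\begin{enumerate}
\item We have $\C\otimes_{\Perf N}\Perf N'\simeq\C'$. In particular, the right adjoint $f_*\colon\Ind\C'\to\Ind\C$ satisfies $f_*(f^*T\otimes Q)\simeq T\otimes g_*Q$ for $T\in\Ind\C$ and $Q\in\QC(N')$.
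\item If $\C=\DCoh X$, then $\C'=\DCoh X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tensor product is generated by the images of objects of $\C$. The mapping spectrum between the images of $E$ and $E'$ is $\RHom_{\Ind\C}(E,E'\otimes g_*\OO)$. For every $Q\in\QC(N)$ we have
\[ \RHom_{\Ind\C}(E,E'\otimes Q)\simeq\RG(X,\mathcal Hom(E,E')\otimes Q), \]
because both sides preserve colimits in $Q$ and they agree on $\Perf N$. For $Q=g_*\OO$ the right side is $\RG(X',f^*\mathcal Hom(E,E'))$. Since $f$ is flat, this is $\RHom(f^*E,f^*E')$.

(ii) Coherent sheaves extend across localizations, so assume that $g$ is smooth. The structure sheaf of the diagonal is perfect on the affine scheme $N'\times_NN'$, so it lies in the thick subcategory generated by $\OO$. Letting these two kernels act on $\QC(X')$, we see that a coherent sheaf $E'$ lies in the thick subcategory generated by $f^*f_*E'$.

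Write the sheaf $f_*E'$ as a filtered union of coherent subsheaves $E_\alpha$, and let $T$ be the colimit of the $f^*E_\alpha$ in $\Ind\DCoh X'$. By \ref{na:facts}(e), the functor $\Ind\DCoh X'\to\QC(X')$ is fully faithful on the thick subcategory generated by $T$ and $E'$. Hence $E'$ lies in the thick subcategory generated by $T\in\Ind\C'$. Being compact, it lies in $\C'$.
\end{proof}

\begin{na}\label{na:reduce}
\emph{Reduction to $S$ and $Y$ affine.} Both sides of each of our kernel theorems satisfy smooth descent in $Y$. So we may assume that $Y$ is affine and that $Y\to S$ factors through $U$. Then $Z=X_U\times_UY$, and Lemma \ref{lem:bc} for $U\to S$ gives
\[ \Fun^{ex}_{\Perf S}(\C,\DCoh Y)\simeq\Fun^{ex}_{\Perf U}(\C',\DCoh Y), \]
compatibly with $\Phi$. By part (ii) of that lemma, Definition \ref{def:rel} is unaffected. So we may also replace $S$ by $U$.
\end{na}

Finiteness of a kernel can be read off from its transform. For classical stacks with finite diagonal, compare \cite{HP,HL}.

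\begin{lemma}\label{lem:detect}
Let $S$ and $Y$ be affine, and let $K\in\QC(Z)$. Fix one of the following properties of a complex: being bounded below; being bounded above; lying in $\DCohp$ with each homology sheaf properly supported over $Y$. Then the following are equivalent:
\begin{enumerate}
\item $\Phi_K(P)$ has the property for all $P\in\Perf X$;
\item $(\pi\times\mathrm{id})_*(p^*P\otimes K)$ has the property for all $P\in\Perf X$.
\end{enumerate}
If $X\to S$ is tame, they hold if and only if $K$ has the property.
\end{lemma}

\begin{proof}
Pullbacks from $M$ generate $\Perf(M\times_SY)$. So the equivalence of (i) and (ii) follows from the projection formula and \ref{na:facts}(c),(d). If $X$ is tame and $K$ has the property, then (ii) is clear.

Conversely, let $X$ be tame and assume (ii). Choose an affine \'etale cover $M'\to M$ such that the classical truncation of $X'=X\times_MM'$ has a finite flat cover $c$ as in \ref{na:standing}. Lift $c_*\OO$ to a vector bundle $\mathcal V$ on $X'$. The functor
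\[ \gamma=(\pi\times\mathrm{id})_*(p^*\mathcal V\otimes-)\colon\QC(X'\times_SY)\to\QC(M'\times_SY) \]
is $t$-exact. On hearts it is a faithfully flat pullback followed by a finite pushforward. So it detects vanishing and coherence of homology sheaves, and it takes the support of a coherent sheaf to its image.

The bundle $\mathcal V$ lies in the thick subcategory generated by the pullback of a single $P\in\Perf X$. Thus $\gamma(K)$ lies in the thick subcategory generated by the pullback of $K_P=(\pi\times\mathrm{id})_*(p^*P\otimes K)$. It follows that $K$ inherits boundedness and coherence from $K_P$. Moreover, the support of each $H_i(K)$ maps into the union of the supports of finitely many $H_j(K_P)$. Since $\pi$ is proper, the support condition is inherited too.
\end{proof}

\section{Density of perfect complexes}\label{sec:dense}

\begin{na}
In this section $S$ is affine, $\OO_X$ is bounded, and $\C\subset\DCoh X$ is intermediate.
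\end{na}

The inclusions $\Perf X\subset\C\subset\QC(X)$ extend to an adjoint pair of colimit preserving $\QC(X)$-linear functors
\[ \Xi\colon\QC(X)\rightleftarrows\Ind\C\colon\Psi,\qquad \Psi\Xi\simeq\mathrm{id}. \]
For $T\in\Ind\C$ put $T^\sharp=\cone(\Xi\Psi T\to T)$. This functor is $\QC(X)$-linear, preserves colimits, and kills $\Perf X$. The map $T\to T^\sharp$ is characterized by two properties: its fiber lies in the image of $\Xi$, and $\Psi(T^\sharp)=0$.

\begin{defn}
A \emph{tempered functional} on $\C$ is a colimit preserving functor $F$ from $\Ind\C$ to spectra such that $F(E)$ is bounded below for each $E\in\C$. We say that $\Perf X$ is \emph{dense} in $\C$ if $F(E^\sharp)=0$ for all tempered $F$ and all $E\in\C$.
\end{defn}

No uniformity in $E$ is required of the bound. Density implies a kernel theorem:

\begin{prop}\label{prop:kernel}
Suppose that $\Perf X$ is dense in $\C$ and that $Y$ is affine. Then there is an equivalence
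\[ \Phi\colon\{K\in\QC(Z):\Phi_K(\C)\subset\QC(Y)_{>-\infty}\}\isoto\Fun^{ex}_{\Perf S}(\C,\QC(Y)_{>-\infty}). \]
\end{prop}

\begin{proof}
The adjunction $(\Xi,\Psi)$ is $\QC(S)$-linear and has invertible unit. So composition with $\Psi$ is a fully faithful functor
\[ \QC(Z)\simeq\Fun^L_{\QC S}(\QC X,\QC Y)\longrightarrow\Fun^L_{\QC S}(\Ind\C,\QC Y)\simeq\Fun^{ex}_{\Perf S}(\C,\QC Y). \]
Its image consists of those $F$ with $F\Xi\Psi\simeq F$, that is, with $F(E^\sharp)=0$ for all $E\in\C$. If $F(\C)\subset\QC(Y)_{>-\infty}$, then $\RG(Y,F(-))$ is tempered. As $\RG(Y,-)$ is conservative, $F$ lies in the image.
\end{proof}

The rest of the section provides the means of checking density.

\begin{lemma}\label{lem:obs}
Let $F$ be a tempered functional on $\C$.
\begin{enumerate}
\item If $G\in\C$ and $T\in\Ind\C$ lies in $\langle G[n]\rangle$ for all $n$, then $F(T)=0$.
\item Let $\C_W$ be an intermediate category on another such stack $W$. Let $\Theta\colon\QC(W)\to\QC(X)$ preserve colimits, and carry $\Perf W$ to $\Perf X$ and $\C_W$ to $\C$. Then the induced functor $\Theta\colon\Ind\C_W\to\Ind\C$ commutes with $(-)^\sharp$, and $F\circ\Theta$ is tempered.
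\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $F(G)$ lies in degrees $\geq a$, then $F(T)$ lies in degrees $\geq a+n$ for all $n$. (ii) The induced functor preserves the image of $\Xi$ and commutes with $\Psi$, so the characterization of $T\to T^\sharp$ applies. The last claim is immediate.
\end{proof}

Let $\Spec R\to M$ be an \'etale cover. For a prime $\pp$ of $H_0R$, let $X_\pp$ and $\C_\pp$ be the base changes of $X$ and $\C$ to $\Spec R_\pp$, as in Lemma \ref{lem:bc}. The category $\C_\pp$ is again intermediate. Let $\kappa_\pp$ be the Koszul complex on a finite set of generators of $\pp$. The following criterion adapts the local-to-global principle of \cite{Ne1}.

\begin{prop}\label{prop:local}
Suppose that for every $\pp$ and every $E\in\C_\pp$, all tempered functionals on $\C_\pp$ kill $(E\otimes\kappa_\pp)^\sharp$. Then $\Perf X$ is dense in $\C$.
\end{prop}

\begin{proof}
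Fix a tempered $F$ and $E\in\C$. The functor $Q\mapsto F(E^\sharp\otimes\pi^*Q)$ on $\QC(M)$ preserves colimits. Since $\QC(M)$ is self-dual, it has the form $\RG(M,Q\otimes\mathcal N)$ for some $\mathcal N\in\QC(M)$. It suffices to show that $\mathcal N=0$.

Write $g\colon\Spec R_\pp\to M$ and $f\colon X_\pp\to X$. We claim that $F\circ f_*$ is tempered. The map $g$ is affine, so $g_*\OO$ is connective and lies in $\langle G\rangle$, with $G$ as in \ref{na:facts}(b). For $E'\in\C$ we get
\[ f_*f^*E'=E'\otimes\pi^*g_*\OO\in\langle E'\otimes\pi^*G\rangle . \]
As $E'\otimes\pi^*G\in\C$, the spectrum $F(f_*f^*E')$ is bounded below. The objects $f^*E'$ generate $\C_\pp$, which proves the claim.

By Lemma \ref{lem:obs}(ii), $f^*$ commutes with $(-)^\sharp$. The hypothesis and Lemma \ref{lem:bc}(i) now give
\[ 0=Ff_*\bigl(f^*(E^\sharp)\otimes\kappa_\pp\bigr)=F(E^\sharp\otimes\pi^*g_*\kappa_\pp)=\mathcal N_\pp\otimes\kappa_\pp \]
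for every $\pp$, where $\mathcal N_\pp=g^*\mathcal N$. If $\mathcal N\neq0$, choose $\pp$ minimal with $\mathcal N_\pp\neq0$. The homology of $\mathcal N_\pp$ is then $\pp$-power torsion. The cone of an element of $\pp$ on a nonzero complex with such homology is again nonzero with such homology. So $\mathcal N_\pp\otimes\kappa_\pp\neq0$, a contradiction.
\end{proof}

\section{Functors out of $\DCoh$: tame stacks}\label{sec:tame}

\begin{na}
In this section $X\to S$ is tame. By \ref{na:reduce}, we may take $S$ and $Y$ to be affine.
\end{na}

Theorem \ref{thm:A} will follow from a statement with no finiteness condition on the values.

\begin{theorem}\label{thm:below}
There is an equivalence
\[ \Phi\colon\QC(Z)_{>-\infty}\isoto\Fun^{ex}_{\Perf S}(\DCoh X,\QC(Y)_{>-\infty}). \]
In particular, every functor on the right is right $t$-exact up to a shift.
\end{theorem}

\subsection{A density result}

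\begin{prop}\label{prop:tame}
If $\OO_X$ is bounded, then $\Perf X$ is dense in $\DCoh X$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:local} to the cover used in the proof of Lemma \ref{lem:detect}, with its vector bundle $\mathcal V$. Consider coherent sheaves on $X_\pp$ killed by a power of $\pp$. The exact faithful functor $\pi_*(\mathcal V\otimes-)$ takes them to modules of finite length, so they have finite length. Each simple one is a quotient of $H_0(\mathcal V^\vee)/\pp$, so there are finitely many simple ones. Let $G$ be their direct sum.

Let $E\in\DCoh X_\pp$ and $T=(E\otimes\kappa_\pp)^\sharp=E^\sharp\otimes\kappa_\pp$. Then $T$ is a filtered colimit of coherent complexes $T_\alpha$ whose homology is killed by a power of $\pp$. Fix $n$, and let $T'$ be the colimit of the $\tau_{<n}T_\alpha$ in $\Ind\DCoh X_\pp$. We have $\Psi T'=\tau_{<n}\Psi T=0$. By \ref{na:facts}(e), $\RHom(E',T')=\RHom(E',\Psi T')=0$ for all coherent $E'$, so $T'=0$.

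Hence $T$ is the colimit of the $\tau_{\geq n}T_\alpha$, each of which lies in $\langle G[n]\rangle$. As $n$ was arbitrary, Lemma \ref{lem:obs}(i) shows that tempered functionals kill $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
\emph{The case of bounded $\OO_X$:} By Lemma \ref{lem:detect}, $\Phi_K$ carries $\DCoh X$ into $\QC(Y)_{>-\infty}$ exactly when $K$ is bounded below. Now apply Propositions \ref{prop:kernel} and \ref{prop:tame}.

\emph{The general case:} Let $X_n$ be the Postnikov truncation of $X$, with structure sheaf $\tau_{\leq n}\OO_X$, and let $i_n\colon X_n\to X$. As in \cite{Ga}, pushforward gives an equivalence $\varinjlim\DCoh X_n\simeq\DCoh X$. To see this, fix coherent complexes $E,E'$ on some $X_m$ and view them on $X_n$ for $n\geq m$. The connectivity of the fiber of $i_n^*i_{n*}E\to E$ tends to infinity with $n$. So the mapping spaces from $E$ to $E'$ on $X_n$ and on $X$ agree for large $n$. The functor is thus fully faithful, and its image contains the heart.

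Next, $Z_n=X_n\times_SY$ has the same $n$-truncation as $Z$. Since $\QC$ is left complete, pullback gives $\QC(Z)_{>-\infty}\simeq\varprojlim\QC(Z_n)_{>-\infty}$. Under \ref{na:facts}(a), composition with $i_{n*}$ corresponds to pullback of kernels. So the asserted equivalence is the limit of those for the $X_n$.
\end{proof}

\subsection{Identifying the kernels}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:below}, we must show that a bounded below $K$ satisfies $\Phi_K(\DCoh X)\subset\DCoh Y$ exactly when $K\in\DCoh_{\pr/Y}(Z/X)$.

If $K\in\DCoh_{\pr/Y}(Z/X)$ and $E\in\DCoh X$, then $p^*E\otimes K$ is coherent with proper support. So $\Phi_K(E)$ is coherent.

Conversely, suppose that $\Phi_K$ preserves coherence, and let $P\in\Perf X$. Since $K$ is bounded below, $\Phi_K(P)\to\Phi_K(\tau_{\leq n}P)$ is an isomorphism on any given homology group once $n$ is large. Hence $\Phi_K(P)\in\DCohp(Y)$. By Lemma \ref{lem:detect}, $K$ lies in $\DCohp(Z)$ and has properly supported homology sheaves. Finally, let $E\in\DCoh X$. Then $\Phi_{p^*E\otimes K}(P)=\Phi_K(P\otimes E)$ is bounded for all $P$, so $p^*E\otimes K$ is bounded by the same lemma.
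\end{proof}

It remains to compare Definition \ref{def:rel} with the condition used in \cite{BNP}.

\begin{lemma}\label{lem:tor}
Let $Y\to S$ be almost of finite presentation and $K\in\DCohp(Z)$. Then $p^*E\otimes K$ is bounded for all $E\in\DCoh X$ if and only if $K$ has finite Tor-dimension over $X$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, Lemma \ref{lem:bc}(ii) with $N=X$ lets us assume that $X=\Spec A$. Embedding $Z$ in an affine space over $X$, we view $K$ as an almost perfect module over a polynomial ring $A[t_1,\dots,t_r]$. For each prime $\pp$ of $H_0A$, the complex $K\otimes_Ak(\pp)$ is bounded, being a localization of $K\otimes_A(H_0A/\pp)$. It is therefore perfect over the regular ring $k(\pp)[t_1,\dots,t_r]$. So the fiber of $K$ at every point of the affine space is bounded. Thus $K$ is perfect there, and has finite Tor-dimension over $A$.
\end{proof}

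\section{Functors out of $\DCoh$: Artin stacks}\label{sec:artin}

\begin{na}
In this section $k$, $S$ and $X$ are as in Theorem \ref{thm:B}.
\end{na}

We prove the following two statements.

\begin{prop}\label{prop:suff}
If condition (i) of Theorem \ref{thm:B} holds, then $\Perf X$ is dense in $\DCoh X$.
\end{prop}

\begin{prop}\label{prop:nec}
If condition (i) fails, there is a $\Perf S$-linear functor $\DCoh X\to\DCoh S$, with values of finite total dimension over $k$, which is not of the form $\Phi_K$ for any $K\in\QC(X)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:B}, given the Propositions]
Assume (i), and take $Y$ affine. By Propositions \ref{prop:suff} and \ref{prop:kernel}, linear functors $\DCoh X\to\DCoh Y$ are the same as kernels $K$ with $\Phi_K(\DCoh X)\subset\DCoh Y$. Lemma \ref{lem:detect}, applied to each $p^*E\otimes K$, identifies these with the admissible kernels. Thus (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:nec}.
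\end{proof}

\subsection{A local model}\label{ssec:model}

Let $x\in X$ be a closed point. Its stabilizer $G$ is reductive. Put $H=G^\circ$ and $\Gamma=G/H$. By the \'etale slice theorem \cite{AHR1,AHPS}, there is an \'etale neighborhood $\Spec R\to M$ of $\pi(x)$ with
\[ X\times_M\Spec R\simeq[\Spec A/G],\qquad R=A^G, \]
in which $x$ corresponds to a fixed point. To \emph{shrink} will mean to invert an invariant function not vanishing at $x$. Any closed invariant subset missing $x$ can be removed by shrinking.

After shrinking, there is an equivariant map $Q\to A$ from a smooth $k$-algebra, which is surjective on $H_0$ and an isomorphism on cotangent spaces at $x$. Indeed, choose a representation $W_0$ and an equivariant map $\Sym W_0\to A$ that is surjective on $H_0$, with kernel $I$ there. Choose a subrepresentation $W_1\subset I$ mapping isomorphically onto the image of $I$ in the cotangent space at $x$. The map to $A$ factors through $Q=\Sym W_0\otimes_{\Sym W_1}k$, which is smooth near $x$.

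Since $A$ is bounded, it is perfect over $Q$. So its fiber at $x$,
\[ B=A\otimes_Qk, \]
has finite-dimensional total homology, with $H_0B=k$. The transitivity triangles for $Q\to A$ and $\Spec A\to X$ give isomorphisms of $G$-representations
\begin{equation}\label{eq:V}
V:=H_*(\LL_B\otimes_Bk)\simeq\bigoplus_{i\geq1}H_i(\LL_A\otimes_Ak)\simeq\bigoplus_{i\geq1}H_i(\LL_X|_x).
\end{equation}
We use minimal models, as in rational homotopy theory and local algebra \cite{Av}. A connective commutative dg algebra with $H_0=k$ has a free model with decomposable differential. Its generators lie in positive degrees, and they span the homology of the fiber of the cotangent complex. The model can be built equivariantly for a reductive group. In particular $B\simeq(\Sym V,d)$ equivariantly.

\subsection{A density result}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
By \eqref{eq:V}, the group $H$ acts trivially on $V$, and hence on $H_*(B)$.

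\medskip\noindent\emph{Descending the equations:} Let $N$ be a $G$-equivariant perfect $Q$-module such that $H$ acts trivially on $H_*(N\otimes_Qk)$. We claim that, after shrinking, $N$ is a finite extension of shifts of modules $Q\otimes\rho$, with $\rho$ a representation of $\Gamma$. (This is the usual descent criterion for complexes; compare \cite{Ry}.)

Induct on the dimension of $H_*(N\otimes_Qk)$. If it is zero, shrink to remove the support of $N$. Otherwise let $\rho=H_i(N\otimes_Qk)$ be the lowest nonzero homology. The surjection $H_i(N)\to\rho$ splits equivariantly. This gives a map $Q\otimes\rho[i]\to N$ whose cone has smaller fiber, proving the claim.

Apply the claim to $N=A$, and put $Q_0=Q^H$ and $A_0=A^H$. Since $(Q\otimes\rho)^H=Q_0\otimes\rho$, we find that
\begin{equation}\label{eq:descend}
A_0\text{ is perfect over }Q_0,\qquad A\simeq A_0\otimes_{Q_0}Q.
\end{equation}

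\medskip\noindent\emph{Reduction to one fiber:} Finitely many such neighborhoods cover $M$, and we apply Proposition \ref{prop:local} to their disjoint union. Fix one of them and a prime $\pp$ of $H_0R$. View $\pp$ as a prime of $Q^G$, and localize all rings at it. Let $\rr$ be the radical of $\pp Q_0$. Then $L=Q_0/\rr$ is a finite product of fields, permuted transitively by $\Gamma$.

The homology sheaves of a complex $E'\otimes\kappa_\pp$, with $E'$ coherent, are killed by a power of $\rr$. By d\'evissage, it suffices to show that $F(E^\sharp)=0$ when $F$ is tempered and $E$ is a coherent sheaf on $[\Spec A/G]$ with $\rr E=0$.

\medskip\noindent\emph{Reduction to the tame case:} Put $D=A_0\otimes_{Q_0}L$ and $W=[\Spec D/\Gamma]$. By \eqref{eq:descend}, the total homology of $D$ is finite over $L$. Also $H_0D=L$, since $H_0D$ is a nonzero equivariant quotient of $L$. Thus $W$ is tame over the field $L^\Gamma$ and has bounded structure sheaf.

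View $E$ as a module over $L\otimes_{Q_0}Q$. For $N\in\QC(W)$, the complex $N\otimes_LE$ is a $G$-equivariant module over
\[ D\otimes_L(L\otimes_{Q_0}Q)\simeq A\otimes_{Q_0}L, \]
and hence over $A$. This defines a colimit preserving functor
\[ \Theta\colon\QC(W)\to\QC([\Spec A/G]),\qquad\Theta(N)=N\otimes_LE. \]
It is $t$-exact and preserves coherence, because $L$ is a product of fields. It sends $L=H_0D$ to $E$. The modules $D\otimes\rho$ generate $\Perf W$, and by \eqref{eq:descend}
\[ \Theta(D\otimes\rho)\simeq A_0\otimes_{Q_0}(E\otimes\rho)\simeq A\otimes_Q(E\otimes\rho). \]
This is perfect because $Q$ is regular. Lemma \ref{lem:obs}(ii) and Proposition \ref{prop:tame} for $W$ now give $F(E^\sharp)=F\Theta(L^\sharp)=0$.
\end{proof}

\subsection{A functor without a kernel}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Choose $x$ so that $H$ acts nontrivially on $V$, and keep the notation of \S\ref{ssec:model}. Since $H$ is connected reductive, some subgroup $T\simeq\Gm$ acts nontrivially. Identify $B$ with a $T$-equivariant minimal model $(\Sym V,d)$, and choose generators homogeneous for degree and weight.

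\medskip\noindent\emph{An odd generator of nonzero weight:} Let $y$ be a generator of least degree among those of nonzero weight. Suppose that its degree is even. The element $dy$ has nonzero weight but involves only generators of weight zero, so $dy=0$. Since $H_*(B)$ is finite-dimensional, a power of $y$ is a boundary. By the Leibniz rule, some pure power $y^m$ then occurs in $dz$ for a generator $z$. This $z$ has odd degree and nonzero weight.

So in either case there is a generator $z$ of odd degree and nonzero weight. After inverting the coordinate on $T$, we may take its weight to be positive.

\medskip\noindent\emph{A quotient of $B$:} Let $V'\subset V$ be spanned by the generators of positive weight and of degree at most $\deg z$. It is finite-dimensional. For such a generator $v$, each monomial of $dv$ has positive weight and consists of generators of lower degree, so it has a factor in $V'$. Thus $V'$ generates a dg ideal. Put
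\[ B'=B/(V')=(\Sym(V/V'),d). \]
We need two properties of $B'$.
\begin{itemize}
\item[(a)] $H_*(k\otimes_BB')$ has finite total dimension in each weight.
\item[(b)] The map $H_*(k\otimes_AB')\to H_*(k\otimes_Ak)$ has infinite-dimensional image.
\end{itemize}
By the transitivity triangle, the minimal model of $k\otimes_BB'$ is generated by $V'[1]$. This space is finite-dimensional with positive weights, which proves (a).

For (b), let $V_A=H_*(\LL_A\otimes_Ak)$. By \eqref{eq:V} it surjects onto $V/V'$, and the kernel $V'_A$ contains $z$. The minimal model of $k\otimes_AB'$ is generated by $V'_A[1]$. That of $k\otimes_Ak$ is $\Sym(V_A[1])$ with zero differential, by the Hochschild--Kostant--Rosenberg theorem \cite{TV} restricted to $x$. The map between these models is injective on indecomposables, hence injective, as one sees by filtering by word length. So the first model also has zero differential, and the map on homology is injective. Its source contains the polynomial ring on the even generator $z[1]$. This proves (b).

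\medskip\noindent\emph{The functor:} For $E\in\DCoh X$, write $E_A$ for its pullback to $\Spec A$, and set
\[ F(E)=\RHom_{[\Spec A/T]}(B',E_A). \]
This is a $\Perf S$-linear functor to $\QC(S)$. By adjunction,
\[ F(E)=\RHom_{[\Spec B/T]}(B',\RHom_A(B,E_A)). \]
The complex $\RHom_A(B,E_A)=\RHom_Q(k,E_A)$ has finite-dimensional total homology. So as an equivariant $B$-module it is a finite extension of shifts of characters $k(n)$ of $T$. Maps from $B'$ to $k(n)$ are dual to a single weight space of $k\otimes_BB'$. By (a), $F(E)$ is finite-dimensional over $k$, and in particular coherent over $S$.

\medskip\noindent\emph{It has no kernel:} Suppose that $F\simeq\Phi_K$. Let $E$ be the structure sheaf of the residual gerbe at $x$. Then $k$ is an equivariant summand of $E_A$, and the composite $B'\to k\to E_A$ is a class $\epsilon\in H_0F(E)$.

Write $E$ as a filtered colimit in $\QC(X)$ of perfect complexes $P_\alpha$. These lie in $\DCoh X$, and $\Phi_K$ preserves colimits, so $\epsilon$ comes from some $H_0F(P_\alpha)$. Hence the augmentation $B'\to k$ factors through the perfect $A$-module $(P_\alpha)_A$. This contradicts (b).
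\end{proof}

\section{Complements: functors out of $\DCoh_\Lambda$}\label{sec:ss}

\begin{na}
The assumptions in this section are those of Theorem \ref{thm:C}. Singular support is compatible with smooth pullback, and passing to a thick closure does not enlarge the union of singular supports. So by \ref{na:reduce} we may take $S$ and $Y$ affine, and then $X=M$ is an algebraic space.

Since $S$ is smooth, $Z\to X\times Y$ is quasi-smooth. Hence $Z$ is quasi-smooth, the map $\Sing_xX\times\Sing_yY\to\Sing_zZ$ is injective, and $p^*E\otimes q^*E'$ is coherent whenever $E$ and $E'$ are.
\end{na}

\begin{na}\label{na:ss}
We recall what we need about singular support on a quasi-smooth algebraic space $W$ of finite type \cite[\S\S4--7]{AG}. For $E\in\DCoh W$, the graded space $\Ext^*(E,k_w)$ is a finitely generated module over the ring of polynomial functions on $\Sing_wW$. Its support is $\SSupp_w(E)$. The complex $E$ is perfect exactly when $\SSupp(E)\subset0$.
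\begin{itemize}
\item[(a)] Locally, $W$ is the derived zero locus of $c$ functions on a smooth affine scheme. There are then operators $u_1,\dots,u_c\colon E\to E[2]$, which span the linear functions on each $\Sing_wW$. Taking the cone of a linear combination of them intersects $\SSupp(E)$ with its zero locus. So the iterated cone of $u_1,\dots,u_c$ on $E$ is perfect.
\item[(b)] For each $\xi\in\Sing_wW$ there is a coherent complex supported at $w$ whose singular support is $k\xi$. Take the iterated cone on $k_w$ of linear forms cutting out $k\xi$.
\item[(c)] For $E,E'\in\DCoh W$, the product $E\otimes E'$ is bounded if and only if $\SSupp(E)\cap\SSupp(E')\subset0$. The ``if'' direction is \cite[\S7.2]{AG}. Conversely, if $E\otimes E'$ is bounded then so is its Serre dual $\mathcal Hom(E,\mathbb DE')$. The pair $(E,\mathbb DE')$ then has empty cohomological support at each $w$. That support is the projectivization of $\SSupp_w(E)\cap\SSupp_w(E')$, by the intersection formula of \cite{AB}, extended to derived complete intersections in \cite{Po}.
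\item[(d)] On $Z$ we have $\SSupp_z(p^*E\otimes q^*E')=\SSupp_x(E)\times\SSupp_y(E')$. Indeed, $\Ext^*(p^*E\otimes q^*E',k_z)=\Ext^*(E,k_x)\otimes\Ext^*(E',k_y)$, and functions on $\Sing_zZ$ act through their restriction to $\Sing_xX\times\Sing_yY$.
\end{itemize}
\end{na}

The passage from a coherent complex to a perfect one by iterated cones is familiar from local algebra; compare \cite{DGI}. Here it gives density in every intermediate category.

\begin{prop}\label{prop:ssdense}
$\Perf X$ is dense in $\C$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:local} to a cover by charts as in \ref{na:ss}(a). It suffices to show that a tempered functional $F$ on $\C_\pp$ kills $E_0^\sharp$ whenever $E_0$ is pulled back from $\C$. Put $E_i=\cone(u_i\colon E_{i-1}\to E_{i-1}[2])\in\C_\pp$. Since $E_c$ is perfect, $E_c^\sharp=0$.

Suppose that $F(E_i^\sharp)=0$, and let $T$ be the colimit in $\Ind\C_\pp$ of
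\[ E_{i-1}\xrightarrow{u_i}E_{i-1}[2]\xrightarrow{u_i}E_{i-1}[4]\longrightarrow\cdots. \]
The functor $F((-)^\sharp)$ inverts each arrow, so $F(E_{i-1}^\sharp)\simeq F(T^\sharp)$. The complex $\Psi T$ has no homology, so $T^\sharp=T$. Finally $F(T)=0$ by Lemma \ref{lem:obs}(i). Descending induction on $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Propositions \ref{prop:ssdense} and \ref{prop:kernel}, the functor category is the category of kernels $K$ with $\Phi_K(\C)\subset\DCoh_{\Lambda'}Y$. Since $\Perf X\subset\C$, Lemma \ref{lem:detect} places any such $K$ in $\DCoh_{\pr/Y}(Z)$. So fix $K\in\DCoh_{\pr/Y}(Z)$. For $E\in\C$ we have $\Phi_K(E)\in\DCohp(Y)$.

A complex $N\in\DCohp(Y)$ lies in $\DCoh_{\Lambda'}Y$ if and only if $N\otimes E'$ is bounded for all $E'\in\DCoh_{\Lambda'^\perp}Y$. Indeed, the case $E'=\OO_Y$ makes $N$ coherent, and then \ref{na:ss}(b),(c) apply. By the projection formula,
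\[ \Phi_K(E)\otimes E'=q_*(K\otimes p^*E\otimes q^*E'). \]
As $\C$ is stable under $\Perf X$, Lemma \ref{lem:detect} shows that $\Phi_K(\C)\subset\DCoh_{\Lambda'}Y$ if and only if $K\otimes p^*E\otimes q^*E'$ is bounded for all $E\in\C$ and $E'\in\DCoh_{\Lambda'^\perp}Y$. By \ref{na:ss}(c),(d), this means that
\[ \SSupp(K)\cap\bigl(\SSupp(E)\times\SSupp(E')\bigr)\subset0 \]
for all such $E$ and $E'$. The sets $\SSupp(E)$ exhaust $\Lambda$ by definition, and the sets $\SSupp(E')$ exhaust $\Lambda'^\perp$ by \ref{na:ss}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
Take $S=Y=\Spec k$ and $\C=\DCoh_\Lambda X$. By \ref{na:ss}(b), the singular supports of objects of $\C$ exhaust $\Lambda$. The condition $\SSupp(K)\cap\Lambda\subset0$ says that $K\in\DCoh_{\Lambda^\perp}X$.
\end{proof}

\begin{thebibliography}{AHPS}

\bibitem[AOV]{AOV} D.~Abramovich, M.~Olsson and A.~Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008).

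\bibitem[AHPS]{AHPS} E.~Ahlqvist, J.~Hekking, M.~Pernice and M.~Savvas, \emph{Good moduli spaces in derived algebraic geometry}, arXiv:2309.16574.

\bibitem[Al]{Al} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[AHR1]{AHR1} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem[AHR2]{AHR2} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015).

\bibitem[Av]{Av} L.~Avramov, \emph{Infinite free resolutions}, in Six Lectures on Commutative Algebra, Birkh\"auser, 1998.

\bibitem[AB]{AB} L.~Avramov and R.-O.~Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000).

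\bibitem[Ba]{Ba} M.~Ballard, \emph{Derived categories of sheaves on singular schemes with an application to reconstruction}, arXiv:0801.2599.

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BNP]{BNP} D.~Ben-Zvi, D.~Nadler and A.~Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. 19 (2017). Numbering follows the corrected version of arXiv:1312.7164.

\bibitem[DGI]{DGI} W.~Dwyer, J.~Greenlees and S.~Iyengar, \emph{Finiteness in derived categories of local rings}, Comment. Math. Helv. 81 (2006).

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{Ind-coherent sheaves}, arXiv:1105.4857.

\bibitem[GL]{GL} E.~Guisado Villalgordo and P.~Lank, \emph{Relative Fourier--Mukai theory for algebraic spaces}, arXiv:2609.01298.

\bibitem[HL]{HL} J.~Hall and O.~Li, \emph{Finiteness theorems for pseudo-coherent complexes on algebraic stacks}, arXiv:2609.24420.

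\bibitem[HP]{HP} J.~Hall and K.~Priver, \emph{A generalized Bondal--Orlov full faithfulness criterion for Deligne--Mumford stacks}, arXiv:2405.06229.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[KS]{KS} A.~Kuznetsov and E.~Shinder, \emph{Homologically finite-dimensional objects in triangulated categories}, arXiv:2211.09418.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018 draft.

\bibitem[Ne1]{Ne1} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992).

\bibitem[Ne2]{Ne2} A.~Neeman, \emph{The category $[\mathcal T^c]^{\mathrm{op}}$ as functors on $\mathcal T^b_c$}, arXiv:1806.05777.

\bibitem[Or]{Or} D.~Orlov, \emph{Equivalences of derived categories and $K3$ surfaces}, J. Math. Sci. 84 (1997).

\bibitem[Po]{Po} J.~Pollitz, \emph{Cohomological supports over derived complete intersections and local rings}, arXiv:1912.12009.

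\bibitem[Ros]{Ros} G.~Rossanigo, \emph{Kernel theorems for rigidly-compactly generated $\infty$-categories}, arXiv:2606.10553.

\bibitem[Rou]{Rou} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).

\bibitem[Ry]{Ry} D.~Rydh, \emph{A generalization of Luna's fundamental lemma for stacks with good moduli spaces}, arXiv:2008.11118.

\bibitem[To]{To} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\bibitem[TV]{TV} B.~To\"en and G.~Vezzosi, \emph{Alg\`ebres simpliciales $S^1$-\'equivariantes, th\'eorie de de Rham et th\'eor\`emes HKR multiplicatifs}, Compos. Math. 147 (2011).

\end{thebibliography}

\end{document}
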